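\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathcal C}}
\newcommand{\good}{{\mathcal S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Simpler Proof that Rateless Polar Codes\\ Achieve Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Tse, Chen and Shen showed that their rateless polar scheme, incremental
freezing, achieves capacity on every class of symmetric channels that is
totally ordered by degradation. We prove this from one invariant: the $K$
message bits always occupy the $K$ best input positions of all the blocks sent
so far. Decoding then succeeds as soon as $K$ positions are good. The proof
needs no design channels, no matching of information-set sizes and no punctured
codes, and it also covers arbitrary rates and parallel channels. It quotes only
the basic facts about polar codes for one known channel. A separate short
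argument, for a different code, removes the degradation hypothesis.
\end{abstract}

\section{Introduction}

A transmitter that does not know its channel can keep sending coded bits until
the receiver acknowledges the message. Such a \emph{rateless} scheme achieves
capacity on a class of channels if, on each member of the class, the rate at
the time of acknowledgment approaches the capacity of that member. Efficient
schemes of this kind are known for erasure channels \cite{Luby,Sho} and
Gaussian channels \cite{ETW}, and an explicit scheme for all binary-input
symmetric channels is given in \cite{ADE}.

For polar codes the result is due to Li, Tse, Chen and Shen \cite{LTCS} and,
independently, to Hong, Hui and Mari\'c \cite{HHM}. Their scheme resends the
least protected bits in later blocks and decodes the blocks in reverse order.
Their proofs, and the account in \cite{MHMHH}, follow a common plan. One fixes
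a design channel for each transmission, and shows that the good indices of
these channels are nested because polarization steps preserve degradation
\cite[Lemma 4.7]{Korada}. One then picks information sets of prescribed sizes,
and checks by a count that the bits to be resent exactly fill the next set. In
\cite{LTCS} the count is redone for arbitrary rates and again for parallel
channels. In \cite{HHM}, arbitrary rates for a fixed message require an
additional coding theorem, for punctured polar codes.

All of this bookkeeping can be avoided by looking at the blocks together. Rank
their input positions in a single list, and keep the message on the top $K$.
When a block is added, as many positions enter the top $K$ as leave it, so
there is always room for the displaced bits. When the list contains $K$ good
positions, the top $K$ are good. A displaced bit has a copy in a later block,
so a decoder that works backward already knows it. These three observations
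are the proof.

The scheme, the use of nesting and the backward decoding order belong to
\cite{LTCS,HHM}, and our one-line proof of nesting is the standard
data-processing argument. A similar rule for exchanging old positions for
better new ones is used by Ma, Xiong, Wei and Jiang \cite{MXWJ} to lengthen a
single polar code. They evaluate it by simulation; see \cite{ZWTWT} for recent
work in that direction. Our contribution is to use such a rule to prove the
capacity theorem.

Section~\ref{sec:main} contains the proof, which is complete by the end of
Subsection~\ref{sec:basic}, and then the two extensions.
Section~\ref{sec:unordered} treats classes that are not ordered, and is not
needed for the main theorem.

\section{Rateless Polar Codes}
\label{sec:main}

\subsection{Background on Polar Codes}

Channels are memoryless, binary-input and symmetric, and $I(W)$ is the capacity
of $W$. As usual, the receiver knows the channel and the transmitter knows only
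the class. Let $N=2^n$, fix $0<\beta<1/2$, and put $\delta=2^{-N^\beta}$.

A \emph{block} has inputs $u=(u_1,\dots,u_N)$. It is sent as $uG_N$, where
$G_N$ is the polar transform, and is received as $y$. Let
$h_i(y,u_1,\dots,u_{i-1})$ be the optimal guess of $u_i$ when $u$ is uniform,
with ties broken by a fair coin, and let $e_i(W)$ be its error probability. The
\emph{good} indices are
\[
  \good(W)=\{\,i : e_i(W)\le\delta\,\}.
\]
We use three standard facts about a single channel $W$.
\begin{enumerate}
\item[(a)] The guess $h_i$ has error probability $e_i(W)$ for every fixed $u$.
Indeed, adding a vector $a$ to $u$ just applies the output symmetry of $W$ on
the support of $aG_N$ \cite[Sec.~VI]{Arikan}.
\item[(b)] $\liminf_{N\to\infty}|\good(W)|/N\ge I(W)$. This is the polarization
theorem in the form given in \cite{AT}, since $e_i(W)$ is at most the
Bhattacharyya parameter of the $i$th synthetic channel.
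\item[(c)] Computing $uG_N$, or computing $h_1,\dots,h_N$ in turn as the inputs
are supplied, takes $O(N\log N)$ operations \cite[Thm.~5]{Arikan}.
\end{enumerate}

\subsection{Degradedness and a Common Ranking}

Write $V\preceq W$ if $V$ can be obtained by passing the output of $W$ through
another channel. Let $\C$ be a class in which any two channels are comparable
in this sense.

\begin{lemma}\label{lem:rank}
The indices $1,\dots,N$ can be ranked so that, for every $W\in\C$, the indices
in $\good(W)$ come before all others.
\end{lemma}

\begin{proof}
If $V\preceq W$, a receiver for $W$ can simulate the output of $V$ and use the
guess for $V$. Its optimal guess is no worse, so $e_i(W)\le e_i(V)$ and
$\good(V)\subseteq\good(W)$. The sets $\good(W)$ therefore form a chain. List
the members of the smallest, then the new members of the next, and so on, and
finally any remaining indices.
\end{proof}

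Call input $i$ of block $j$ the \emph{slot} $(j,i)$, and call it good if
$i\in\good(W)$. Order all slots by the rank of $i$, with ties going to the
later block. This order does not depend on $W$, and for each $W\in\C$ every
good slot is better than every other slot.

\subsection{The Basic Version}
\label{sec:basic}

Let the message have $K\le N$ bits, and let
\[
  T_k=\text{the $K$ best slots of the first $k$ blocks}.
\]
Block $1$ carries the message on $T_1$. Adding block $k$ cannot promote an old
slot, so the \emph{entering} slots $T_k\setminus T_{k-1}$ all lie in block $k$.
Since $|T_k|=|T_{k-1}|$, they are as numerous as the \emph{leaving} slots
$T_{k-1}\setminus T_k$. The encoder copies the bits of the leaving slots to the
entering slots, by any fixed matching. All other inputs are $0$. Thus, for
every $k$, the slots of $T_k$ hold the whole message.

\begin{theorem}\label{thm:main}
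If $W\in\C$ and $k\,|\good(W)|\ge K$, then every message can be recovered from
the first $k$ blocks with error probability at most $K\delta$. Encoding and
decoding take $O(N\log N)$ operations per block.
\end{theorem}

\begin{proof}
The first $k$ blocks contain at least $K$ good slots, so every slot of $T_k$ is
good. Read the blocks in the order $k,k-1,\dots,1$, and each block in the order
$i=1,\dots,N$. At a slot of $T_k$, use the guess $h_i$. Any other slot either
was set to $0$, or has left and had its bit copied to a later block, which has
already been read. In both cases fill in the known value.

The first wrong value, if there is one, must therefore be a guess at a slot of
$T_k$ made from correct earlier inputs. By (a) and the union bound, this has
probability at most $K\delta$.

The cost follows from (c). At each step the leaving slots are the worst of
$T_{k-1}$ and the entering slots are the best of block $k$, so the copying adds
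only $O(N)$ operations per block.
\end{proof}

Now fix a peak rate $R\le1$ and any $0<\epsilon<R$, and take
$K=\lfloor N(R-\epsilon)\rfloor$. If $I(W)\ge R/k$, then (b) gives
$k\,|\good(W)|\ge K$ for all large $N$. The rate $K/(kN)$ tends to
$(R-\epsilon)/k$, and the error probability is at most $N2^{-N^\beta}\to0$. In
particular, the scheme achieves rate $R/(k+1)$ on every channel of $\C$ whose
capacity lies between $R/(k+1)$ and $R/k$. This is the main theorem of
\cite{LTCS}.

\subsection{An Example}

Take $N=8$ and $K=7$. The table shows three blocks, with the inputs arranged by
rank and the slots of $T_3$ boxed.
\[
\begin{array}{c|cccccccc}
\text{rank}    &1&2&3&4&5&6&7&8\\ \hline
\text{block 1} &\boxed{m_1}&\boxed{m_2}&m_3&m_4&m_5&m_6&m_7&0\\[3pt]
\text{block 2} &\boxed{m_4}&\boxed{m_5}&m_6&m_7&0&0&0&0\\[3pt]
\text{block 3} &\boxed{m_3}&\boxed{m_6}&\boxed{m_7}&0&0&0&0&0
\end{array}
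\]
A channel with three good indices can be decoded at this point. Each unboxed
message bit appears again in a lower row, so it is known by the time its own
row is read.

\subsection{Relation to Incremental Freezing}

The encoder above is the incremental freezing encoder. When $k$ divides $K$,
the set $T_k$ consists of the best $K/k$ indices of each block, and these form
the information set that \cite{LTCS} assigns to a design channel of capacity
$R/k$. The leaving slots hold the bits that are resent there. The proof,
however, never needs to know how $T_k$ is divided among the blocks. For this
reason it requires neither divisibility nor the assumption in \cite{LTCS} that
the capacities in $\C$ fill an interval. Like the information sets there, the
ranking is fixed in advance.

\subsection{Arbitrary Rates}

Let $1\ge R_1\ge R_2\ge\cdots>0$ be any rates for which $kR_k$ is
nondecreasing. Let $T_k$ now be the best $K_k=\lceil kNR_k\rceil$ slots of the
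first $k$ blocks. Encode as before, and put new message bits in any entering
slots that are left over.

\begin{theorem}\label{thm:rates}
If $W\in\C$ and $|\good(W)|\ge NR_k$, then the $K_k$ message bits in the first
$k$ blocks can be recovered with error probability at most $K_k\delta$, using
$O(N\log N)$ operations per block.
\end{theorem}

\begin{proof}
If $i$ has rank $r$, then exactly $kr-j$ slots of the first $k$ blocks are
better than $(j,i)$. Hence, for $j\le k$, this slot lies in $T_k$ exactly when
$r-j/k<NR_k$. As $k$ grows, the left side increases and the right side does
not, so again no old slot enters. There is room for the leaving bits because
$K_k\ge K_{k-1}$. The proof of Theorem~\ref{thm:main} now applies with $K_k$ in
place of $K$.
\end{proof}

By (b), the hypothesis holds for large $N$ whenever $R_k<I(W)$. The choice
$R_1=R$, $R_2=R-\Delta$ with $\Delta\le R/2$ gives the extension in
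\cite{LTCS}: up to rounding, the second block resends $N\Delta$ bits and adds
$N(R-2\Delta)$ new ones.

One can also reach the capacity of every channel of $\C$ with one fixed
message. Take $R_k=\min(1,n/k)$, so that a message of $nN$ bits fills the first
$n$ blocks. If $I(W)>0$, the receiver can stop at
$k=\lceil nN/|\good(W)|\rceil$. The error probability is at most $nN\delta\to0$,
and the rate is
\[
  \frac nk\;\ge\;\frac{n}{n+1}\cdot\frac{|\good(W)|}{N},
\]
whose lower limit is at least $I(W)$. Thus several ordinary blocks per
transmission do the job of the punctured codes in \cite{HHM}.

\subsection{Parallel Channels}

Let each $W\in\C$ consist of $Q$ independent components
$W^{(1)},\dots,W^{(Q)}$, and let $\C$ be totally ordered by componentwise
degradation. A block now consists of one polar transform for each component,
and the decoder reads these one after another. Its indices are pairs $(q,i)$,
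and
\[
  \good(W)=\{(q,i): i\in\good(W^{(q)})\}.
\]
These sets again form a chain, and (b) holds with $I(W)=\sum_q I(W^{(q)})$.
Lemma~\ref{lem:rank} and Theorems~\ref{thm:main} and~\ref{thm:rates} therefore
hold with the same proofs, now for $K\le QN$ and $R_1\le Q$, and at $Q$ times
the cost. No allocation of rates to the components has to be computed.

\section{Classes That Are Not Ordered}
\label{sec:unordered}

Mondelli et al.\ \cite{MHMHH} extend the result to any finite family of
channels, by adding polarization steps until the good sets are nearly nested.
If the code may be changed, nesting can be dispensed with altogether. The code
below is the staircase of Hassani and Urbanke \cite{HU}, with its Reed--Solomon
code continued from one transmission to the next.

Let $\mathbb F$ be the field with $N^3$ elements, written additively as
$\{0,1\}^{3n}$. Label its elements $\alpha_{j,i}$, where $1\le j\le N^2$ and
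$1\le i\le N$. The message is a list $f_1,\dots,f_{N^2}$ of polynomials over
$\mathbb F$ of degree less than $N^2$. Put $f_\ell=0$ for all other integers
$\ell$. For each shift $s$ with $-N<s<N^2$, transmission $j$ forms the vector
\[
  \bigl(f_{s+1}(\alpha_{j,1}),\,f_{s+2}(\alpha_{j,2}),\,\dots,\,
        f_{s+N}(\alpha_{j,N})\bigr)
\]
and sends each of its $3n$ bit planes as a block. No channel enters this
definition.

\begin{theorem}
For every channel $W$ with $I(W)>0$, this code can be decoded after
$k=\lceil N^2/|\good(W)|\rceil$ transmissions with error probability at most
$3nN^4\delta\to0$. The lower limit of the rate is at least $I(W)$.
\end{theorem}

\begin{proof}
For large $N$ the set $\good(W)$ is nonempty, so $k\le N^2$. Choose $N^2$ pairs
$(j,i)$ with $j\le k$ and $i\in\good(W)$. Suppose that all polynomials before
$f_\ell$ are known. For a chosen pair, consider the vector with shift
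$s=\ell-i$ in transmission $j$. Its first $i-1$ entries are known, so applying
$h_i$ to each bit plane gives $f_\ell(\alpha_{j,i})$. These $N^2$ values
determine $f_\ell$. Do this for $\ell=1,\dots,N^2$ in turn.

The first error must be one of $3nN^4$ guesses at good indices, made from
correct earlier inputs, so (a) gives the error bound. The rate is
\[
  \frac Nk\cdot\frac{N^2}{N^2+N-1}=(1-o(1))\,\frac{|\good(W)|}{N},
\]
and (b) completes the proof.
\end{proof}

With fast multipoint evaluation and interpolation \cite[Ch.~10]{GG}, the total
work is $(\log N)^{O(1)}$ per coded bit. The price of this generality is a much
longer code and some extra logarithmic factors.

\section{Conclusion}

Incremental freezing keeps the message on the best slots sent so far. Once the
scheme is described in this way, the capacity theorem follows from
single-channel polarization and one union bound, and the same proof serves for
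arbitrary rates and for parallel channels.

\end{document}
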